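\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gap}{gap}

\title[Nondegenerate neck pinches]{Nondegenerate Lagrangian neck pinches
  from the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a simpler proof of Sz\'ekelyhidi's theorem that a neck pinch of the
  Lagrangian mean curvature flow in a Calabi-Yau surface can be perturbed,
  shortly before the singular time, to a stable nondegenerate neck pinch. The
  singularity is forced by the sign of the jump of a solution of the heat
  equation across the neck, so self-expanders and Floer theory are not needed.
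  The tangent planes are controlled by an elementary \L{}ojasiewicz inequality.
\end{abstract}

\maketitle

\section{Introduction}
Special Lagrangian submanifolds of a Calabi-Yau manifold are hard to find, and
Thomas-Yau~\cite{TY02} proposed to obtain them as limits of the Lagrangian mean
curvature flow. By Neves~\cite{Neves13}, any such program has to deal with
finite time singularities. In Joyce's conjectural description of the
flow~\cite{Joyce15} the most basic of these is the \emph{neck pinch}, in which a
small Lawlor neck joining two transverse sheets contracts to a point.

For surfaces, Lotay-Schulze-Sz\'ekelyhidi~\cite{LSSz22} proved that a tangent
flow consisting of two transverse planes is unique, and that the flow contains a
Lawlor neck just before such a singularity. See \cite{LSz24, CQZ26} for higher
dimensions, and \cite{Neves07, LO23, SS26} for examples with symmetry.
Sz\'ekelyhidi~\cite{Sz26} then introduced \emph{nondegenerate} neck pinches.
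Roughly, these are modeled on a connected sum $P_1\#P_2$ on which the Lagrangian
angle is, to leading order, a larger constant on $P_2$ than on $P_1$ (see
Definition~\ref{defn:nondeg}). Lotay-Oliveira~\cite{LO26} have since shown that
the mean curvature blows up at such singularities. Our purpose is to give a
simpler proof of the main theorem of \cite{Sz26}.

\begin{thm}\label{thm:main}
  Let $L_t$, $t\in[0,T)$, be a rational, graded Lagrangian mean curvature flow
  in a compact Calabi-Yau surface. Assume that $(x_0,T)$ is a singular point at
  which one tangent flow is a union of two transverse planes. Then there are
  times $T'<T$ arbitrarily close to $T$, and arbitrarily small Hamiltonian
  perturbations $L'$ of $L_{T'}$, with the following property. The flow starting
  at time $T'$ from any initial condition close enough to $L'$ first becomes
  singular at a time $T_0<T$. It has exactly one singular point at that time,
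  and this is a nondegenerate neck pinch.
\end{thm}

Let us be precise about the two perturbations. We will have
$L'=\Phi(\Psi(L_{T'}))$ for Hamiltonian diffeomorphisms $\Phi,\Psi$. Here $\Phi$
is arbitrarily close to the identity in $C^\infty$, while $\Psi$ is supported in
an arbitrarily small ball and changes the Lagrangian angle arbitrarily little.
If $x_0$ is the only singular point at time $T$, then $\Psi$ is the identity.
The initial conditions allowed are all Lagrangians which are $C^\infty$-close to
$L'$ and still exact on its neck, in particular all small Hamiltonian
perturbations of $L'$. This exactness is implicit in the problem: the period of
the Liouville form around the neck is constant in time, and must vanish if the
neck is to pinch.

The argument in \cite{Sz26} approximates the flow by a self-expander using
\cite{Neves13, LN13}, and obtains a contradiction from Seidel's Floer theoretic
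result~\cite{Sei99} that $P_1\#P_2$ and $P_2\#P_1$ are not Hamiltonian isotopic.
It identifies the singularity using the main estimates of \cite{LSSz22}, and
proves nondegeneracy with a three annulus lemma and a logarithmic Sobolev
inequality. We use none of these, only the standard results recalled in
Section~\ref{sec:prelim} and the Michael-Simon inequality.

Here is the idea. Let $\theta$ be the Lagrangian angle and $\beta$ the primitive
of the Liouville form. There are two exact Lawlor necks, and on the one
corresponding to $P_1\#P_2$ the function $\beta$ is larger on the second end. As
in \cite{Sz26}, we tilt that end so that $\theta$ is slightly larger there too.
Let $r$ be much larger than the neck, and suppose that the flow stays smooth for
time $r^2$. The function $\beta+2(t-r^2)\theta$ solves the heat equation. At
$t=0$ it is close to $-2r^2\theta$, so it is smaller on the second end. We show
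that such a jump keeps its sign all the way down to the scale of the neck. But
at $t=r^2$ the function equals $\beta$, which is larger on the second end, so a
singularity must have formed. The same statement about jumps, applied to
$\theta$, shows that the singularity is nondegenerate.

For this we need the two planes to stay fixed as we pass to smaller scales. That
is the main result of \cite{LSSz22}, and in Section~\ref{sec:planes} we give a
short new proof of it through a \L{}ojasiewicz inequality.

Several ingredients have earlier sources. The function $\beta+2t\theta$, and its
use to compare the angles of connected sheets, are due to Neves~\cite{Neves07}.
Quantitative versions appear in \cite{LSSz22, LSz24}, and the latter also uses a
discrete \L{}ojasiewicz inequality. Our energy is the excess of \cite{LSSz22},
and we locate necks by a drop in density as in \cite{LSSz22, LSz24}. From
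\cite{Sz26} we take the tilting perturbation, which goes back to
\cite{Neves07, Neves13}, and the plan of propagating closeness to two planes and
slow decay of $\theta$ from the initial scale to the singular point. With circle
symmetry, the linear decrease of the jump of $\beta$ corresponds to the decrease
of an enclosed area used in \cite{LO23}.

After the preliminaries and Section~\ref{sec:planes}, we show in
Section~\ref{sec:sing} that a tilted neck becomes singular. In
Section~\ref{sec:nondeg} we show that the singularity is nondegenerate and prove
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The flow and its blowups}
Let $(X,\omega,J,\Omega)$ be the Calabi-Yau surface, isometrically embedded in
$\mathbb{R}^m$. Our Lagrangians are closed, immersed and graded, so
$\Omega|_L=e^{i\theta}dV$ for a real function $\theta$. Loops and connected
components refer to the domain of the immersion. The mean curvature is
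$H=J\nabla\theta$ in $X$, and $H+\nu$ in $\mathbb{R}^m$, where $\nu$ is bounded
and normal to $X$. Along the flow $(\partial_t-\Delta)\theta=0$. All of our flows
satisfy $|\theta|\le K$ and $\mathrm{Area}(L_t\cap B_r)\le Kr^2$ for a fixed
$K$; such bounds are inherited from the initial surface. We write
$V=P_1\cup P_2\subset T_{x_0}X$ for the tangent flow in Theorem~\ref{thm:main}.
Constants $C$ may depend on $X,K,V$.

Fix a Darboux chart $U$ centered at $x_0$, identified with a ball in $T_{x_0}X$
so that its differential at $x_0$ is the identity. Let
$\lambda_p=\omega(x-p,\cdot)$ be the Liouville form centered at $p\in U$. A
Lagrangian is \emph{exact} in a subset of $U$ if the periods of $\lambda_p$
vanish there. As $d\lambda_p=2\omega$ and $\omega(H,\cdot)=-d\theta$, the form
$\lambda_p-2\theta\,dt$ is closed on the spacetime track of a flow in $U$. In
particular periods are constant in time. Rationality means that a line bundle
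with curvature $2\pi i\omega$ has finite holonomy along $L_t$. We only use the
consequence that the periods on $L_t\cap U$ lie in $\alpha\mathbb{Z}$ for some
$\alpha>0$, which we fix.

Let $\beta_p$ be a local primitive of $\lambda_p-2\theta\,dt$. The radial field
$x-p$ of the chart has covariant derivative $\mathrm{Id}+O(|x-p|)$, so
$\Delta\beta_p=\lambda_p(H)+O(|x-p|)$. Also
$\partial_t\beta_p=\lambda_p(H)-2\theta$. Hence
\begin{equation}\label{eq:beta}
  |\nabla\beta_p|\le|(x-p)^\perp|+C|x-p|^2,\qquad
  |(\partial_t-\Delta)(\beta_p+2t\theta)|\le C|x-p|.
\end{equation}

We will work with sequences of flows $L^n_t$, passing to subsequences freely,
and write $a_n\ll b_n$ if $a_n/b_n\to0$. The \emph{blowups} at $(p_n,t_n)$ with
scales $\rho_n$ are the flows $\rho_n^{-1}(L^n_{t_n+\rho_n^2s}-p_n)$. Here
$p_n\to x_0$ and $\rho_n\to0$, so limits lie in $T_{x_0}X$, and it does not
matter whether we rescale in $\mathbb{R}^m$ or in $U$. Convergence means
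convergence of measures at each time. We write $Q_\rho$ for the part of the
spacetime track in $B_\rho(p_n)\times[t_n-\rho^2,t_n)$, and use the same
notation for blowups and their limits.

We use the following three results. First, by Huisken's monotonicity
formula~\cite{Hui90}, the Gaussian ratio
\[ \Theta(p,t;r)=\frac1{4\pi r^2}\int_{L_{t-r^2}}e^{-|x-p|^2/4r^2} \]
is nondecreasing in $r$, up to an error $Cr^2$. Its limit $\Theta(p,t;0)$ is the
density. Second, by \emph{White's theorem}~\cite{White05}, if blowups converge to
a static limit, then they converge smoothly near every smooth multiplicity one
point of the limit, uniformly up to the final time. This also holds up to the
initial time wherever the initial surfaces converge smoothly, by
pseudolocality~\cite[Theorem 1.5]{INS19}. Third, by
Neves~\cite[Theorem A]{Neves07}, tangent flows of graded flows of surfaces are
unions of planes through the origin with integer multiplicities. So singular
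points have density at least $2$.

Let $I$ be the complex structure on $T_{x_0}X$ with K\"ahler form
$\mathrm{Re}\,\Omega$.

\begin{lemma}\label{lem:static}
  If $\theta\to0$ locally uniformly along a sequence of blowups, then a
  subsequence converges at all times, including the initial time, to one and the
  same $I$-complex algebraic curve, possibly with multiplicities. Its degree is
  its density at infinity.
\end{lemma}
\begin{proof}
  For a cutoff function $\chi$ we have
  $\frac{d}{dt}\int\theta^2\chi^2\le-\int|H|^2\chi^2+C\int\theta^2|D\chi|^2$.
  So $H\to0$ in $L^2_{loc}$ of spacetime, and the limit measure is independent
  of time. Since $\mathrm{Re}\,\Omega|_L=\cos\theta\,dV$, it is the mass measure
  of an integral cycle calibrated by $\mathrm{Re}\,\Omega$. Such a cycle is a
  complex curve~\cite{King71}, and a complex curve with quadratic area growth is
  algebraic, of degree equal to its density at infinity~\cite{Stoll64}.
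\end{proof}

\begin{lemma}\label{lem:heat}
  Suppose that a sequence of blowups converges to $V$, and that $f_n$ are
  uniformly bounded functions on $Q_1$ with $(\partial_s-\Delta)f_n\to0$
  uniformly. Then a subsequence converges, locally uniformly away from $x=0$, to
  a pair $f$ of smooth solutions of the heat equation on $P_1$ and $P_2$.
  Moreover $\limsup\sup_{Q_\sigma}f_n\le\sup_{Q_\sigma}f$ for each $\sigma<1$.
\end{lemma}
\begin{proof}
  Convergence follows from White's theorem and interior estimates. Bounded
  solutions on a punctured plane extend across the puncture. For the last claim
  take a small $\epsilon$, put $s_0=-\sigma^2-\epsilon$, and let $m_\epsilon$ be
  the supremum of $f$ on $\{|x|=\epsilon,\ s\ge s_0\}$. Since
  $(\partial_s-\Delta)|x|^2=-4+o(1)$, the maximum principle gives
  \[ f_n\le m_\epsilon+o(1)+Ce^{-(s-s_0)/\epsilon^2}(2-|x|^2/\epsilon^2) \]
  for $|x|\le\epsilon$, $s\ge s_0$. Let $n\to\infty$ and then $\epsilon\to0$.
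\end{proof}

\subsection{Lawlor necks and nondegeneracy}\label{sec:necks}
Corollary~\ref{cor:original} below shows that $P_1,P_2$ have the same angle,
which we normalize to be $0$. They are then $I$-complex lines, and there are
$I$-linear coordinates $z,w$ with
\[ P_1=\{w=0\},\qquad P_2=\{z=0\},\qquad
   dz\wedge dw=\omega-i\,\mathrm{Im}\,\Omega. \]
The Liouville form is $\mathrm{Re}(z\,dw-w\,dz)$, which restricts to
$-2\,\mathrm{Re}(c\,dz/z)$ on the curve $zw=c$. So this curve is exact precisely
when $c$ is real. Up to scaling there are two exact Lawlor necks,
\begin{equation}\label{eq:N}
  N_\pm=\{zw=\pm1\},\qquad\text{on which}\quad\beta=\pm\log|w/z|.
\end{equation}
Exchanging the labels of the planes exchanges $N_+$ and $N_-$.

Writing $z=\xi_1+i\xi_2$ and $w=\zeta_1-i\zeta_2$ gives symplectic coordinates
$(\xi,\zeta)$, in which $N_+$ is obtained by rotating the hyperbola
$\xi_1\zeta_1=1$, $\xi_1>0$. Rotating instead a curve in the same quadrant whose
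ends lie on the axes gives the connected sum $P_1\#P_2$, with the convention of
\cite{Sz26}.

\begin{definition}\label{defn:neck}
  Lagrangians $L^n$ \emph{form a neck below scale $r_n$}, with centers $q_n$ and
  sizes $a_n\ll r_n$, if $L^n$ is exact in $B_{r_n}(q_n)$ and
  \[ a_n^{-1}(L^n-q_n)\to N_\pm,\qquad
     \rho_n^{-1}(L^n-q_n)\to V\quad\text{whenever }a_n\ll\rho_n\le r_n. \]
  The convergence is required to be smooth with multiplicity one, away from the
  origin in the second case. The neck is \emph{positive} if the sign is $+$.
\end{definition}

In this situation, for each fixed $R$ and large $n$, the surface
$L^n\cap B_{Rr_n}(q_n)$ is an exact annulus. It is a graph over $q_n+a_nN_\pm$
whose scale invariant $C^2$ norm tends to zero. Integrating \eqref{eq:beta}
shows that we can choose $\beta_{q_n}=o(r_n^2)$ on it.

In a Weinstein neighborhood of $q_n+a_nN_\pm$ that is conical along the ends
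(see \cite{Joyce04}), this annulus is the graph of an exact one-form. Scaling
the form to zero, and then pushing the ends of the hyperbola onto the axes, we
see that \emph{a positive neck is Hamiltonian isotopic to $P_1\#P_2$ in
$B_{r_n}(q_n)$, by an isotopy moving points near the boundary by $o(r_n)$.}

The \emph{rescaled flow} centered at $(p,t_1)$ is
$M_\tau=e^{\tau/2}(L_{t_1-e^{-\tau}}-p)$. The following definition is from
\cite{Sz26}.

\begin{definition}\label{defn:nondeg}
  A singular point is a \emph{neck pinch} if its tangent flow is a special
  Lagrangian union $P_1'\cup P_2'$ of transverse planes. Normalize $\theta$ on
  $M_{\tau_k}$, where $\tau_k\to\infty$, to have mean $0$ and $L^2$ norm $1$ for
  the weight $e^{-|x|^2/4}$. The neck pinch is \emph{nondegenerate} if
  \begin{itemize}
  \item the normalized angles converge to $-(8\pi)^{-1/2}$ on $P_1'$ and to
    $(8\pi)^{-1/2}$ on $P_2'$, and
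  \item in a Darboux chart around the point, $L_t$ is Hamiltonian isotopic to
    $P_1'\#P_2'$ for $t$ near the singular time, by an isotopy close to the
    identity near the boundary of the chart.
  \end{itemize}
\end{definition}

\section{Closeness to two planes}\label{sec:planes}
Until Proposition~\ref{prop:neck} we make no assumption on the angles of
$P_1,P_2$. Let $M_\tau$ be a rescaled flow centered at $(p,t_1)$, and put
$G=(4\pi)^{-1}e^{-|x|^2/4}$. Define
\begin{align*}
  E(\tau)&=\min_{c\in\mathbb{R}}\int_{M_\tau}\big(1+(\theta-c)^2\big)G
           -2+e^{-\tau/2},\\
  D(\tau)^2&=\int_{M_\tau}\big(|H|^2+|x^\perp|^2\big)G+e^{-\tau/2}.
\end{align*}
The normal velocity of $M_\tau$ is $W=H+x^\perp/2$, and now
$|\nu|\le Ce^{-\tau/2}$. The monotonicity formula reads
\[ \frac{d}{d\tau}\int\big(1+(\theta-c)^2\big)G=
   -\int\Big(2|H|^2+\big(1+(\theta-c)^2\big)\langle W,W+\nu\rangle\Big)G, \]
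so for large $\tau$ we have
\begin{equation}\label{eq:mon}
  E'\le-D^2/16.
\end{equation}
Let $d(M,M')$ be the supremum of $|\int_MfG-\int_{M'}fG|$ over functions with
$|f|,|Df|\le1$. Under our area bounds this metrizes convergence of measures. For
such $f$ we have $|\frac{d}{d\tau}\int fG|\le C(D+D^2)$, and so
\begin{equation}\label{eq:speed}
  d(M_\tau,M_{\tau'})\le C\big(E(\tau)-E(\tau')\big)^{1/2}
\end{equation}
whenever $0\le\tau'-\tau\le1$ and $E(\tau)-E(\tau')\le1$.

We say that $M_\tau$ is \emph{joined} if $\Sigma_\tau=M_\tau\cap\overline{B_2}$
is connected, and the periods of $\lambda_p$ on the corresponding part of $L_t$
lie in $\alpha\mathbb{Z}$.

\begin{prop}\label{prop:Loj}
  There is an $\epsilon_0>0$ with the following property. Suppose that
  $|p-x_0|\le\epsilon_0$, $k\ge\epsilon_0^{-1}$, and
  $d(M_\tau,V)\le\epsilon_0$ for $\tau\in[k-1,k+1]$. Suppose also that $M_k$ is
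  joined and $E(k)-E(k+1)\le\epsilon_0$. Then for $\tau\in[k,k+1]$ the surface
  $\Sigma_\tau$ is connected and exact, and
  \[ |E(\tau)|\le C\big(E(k)-E(k+1)\big)^{2/3}. \]
\end{prop}
\begin{proof}
  Write $\eta^3=E(k)-E(k+1)$. By \eqref{eq:mon}, $\int_k^{k+1}D^2\le16\eta^3$.
  So $e^{-k/2}\le C\eta^3$, and there are $\tau_1\in[k,k+\frac13]$ and
  $\tau_2\in[k+\frac23,k+1]$ at which $D^2\le48\eta^3$.

  \emph{Step 1: the sheets are nearly flat.} By White's theorem, for
  $\tau\in[k,k+1]$ the part of $M_\tau$ in $B_3\setminus B_{1/2}$ consists of
  two sheets. They are small graphs over $P_1,P_2$, with bounded derivatives in
  space and time. In particular $\Sigma_\tau$ moves by an isotopy, and $M_\tau$
  stays joined. On the sheets $H$ and $x^\perp$ have spacetime $L^2$ norm at
  most $C\eta^{3/2}$, so interpolation with the derivative bounds gives
  \begin{equation}\label{eq:sheets}
    |H|+|\nabla H|+|x^\perp|+|\nabla x^\perp|\le C\eta.
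  \end{equation}
  The second fundamental form has trace $H+\nu$ and satisfies
  $A(x^T,\cdot)=-\nabla^\perp x^\perp$. In dimension two this determines $A$, so
  $|A|\le C\eta$. Together with the bound on $x^\perp$, this shows that each
  sheet is a graph of $C^1$ norm at most $C\eta$ over some plane through the
  origin.

  \emph{Step 2: the potential is nearly constant.} Let $\tau$ be $\tau_1$ or
  $\tau_2$. The function $b=e^\tau\beta_p$ maps $\Sigma_\tau$ to a circle of
  length $\alpha e^\tau\ge1$. By \eqref{eq:beta} we have $|\nabla b|\le C$ and
  $\int_{\Sigma_\tau}|\nabla b|^2\le C\eta^3$, so
  $\|\nabla b\|_{L^3}\le C\eta$. Since $\int_{\Sigma_\tau}|H+\nu|^2$ is small,
  the Michael-Simon inequality~\cite{MS73} gives
  $\|g\|_{L^2}\le C\|\nabla g\|_{L^1}$ for Lipschitz functions $g$ vanishing on
  $\partial\Sigma_\tau$. By the usual iteration~\cite[Theorem 7.10]{GT} this
  implies
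  \[ \sup|g|\le C\|\nabla g\|_{L^3}. \]
  Apply this to the distance $g$, in the circle, from $b$ to the set
  $b(\partial\Sigma_\tau)$. That set consists of two arcs of length at most
  $C\eta$, by \eqref{eq:sheets}. So $b(\Sigma_\tau)$ lies within $C\eta$ of
  these arcs. Being connected, it is itself an arc of length at most $C\eta$.
  Hence $b$ lifts to a real function with $\osc b\le C\eta$. In particular
  $\Sigma_\tau$ is exact, and then this holds for all $\tau\in[k,k+1]$.

  \emph{Step 3: the angles of the sheets nearly agree.} Choose a point moving
  with bounded speed on each of the two circles of $\partial\Sigma_\tau$, and
  write $[f]$ for the difference of the values of $f$ at these points. From
  $d\beta_p=\lambda_p-2\theta\,dt$ and \eqref{eq:sheets} we get
  \[ \frac{d}{d\tau}[\beta_p]=e^{-\tau}\big(-2[\theta]+O(\eta)\big),\qquad
     \frac{d}{d\tau}[\theta]=O(\eta). \]
  By Step 2, $[\beta_p]=O(e^{-k}\eta)$ at both $\tau_1$ and $\tau_2$. Therefore
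  $[\theta]=O(\eta)$, and there is a $c\in[-K,K]$ with $|\theta-c|\le C\eta$ on
  both sheets.

  \emph{Step 4: from the sheets to the whole surface.} We work at time $\tau_1$.
  Fix a smooth radial $\chi\ge0$, supported in $B_2\setminus\overline{B_1}$,
  with integral $1$ over a plane through the origin. For a small graph over such
  a plane, both $|x|$ and the area element change only to second order. So
  Steps 1 and 3 give
  \[ \int_M\chi=2+O(\eta^2),\qquad\int_M(\theta-c)^2\chi\le C\eta^2. \]
  With $r=|x|$, let $\psi(r)=r^{-2}\int_0^r(G-\chi)\,s\,ds$. This is a smooth
  function of $r^2$ which equals $-2G/r^2$ for $r\ge2$, so
  $(1+r)|\psi|+|\psi'|/r\le CG$. Also
  $\mathrm{div}_M(\psi x)=G-\chi-\psi'|x^\perp|^2/r$. The divergence theorem for
  the vector field $f\psi x$ yields
  \[ \Big|\int_Mf\,(G-\chi)\Big|\le CD^2\sup|f|+C\int_M|\nabla f|\,G. \]
  Taking $f=1$ gives $\int G=2+O(\eta^2)$. Taking $f=(\theta-c)^2$, and
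  absorbing $|\nabla f|=2|\theta-c||H|$ by Cauchy-Schwarz, gives
  $\int(\theta-c)^2G\le C\eta^2$. Thus $|E(\tau_1)|\le C\eta^2$. Finally, $E$
  varies only by $\eta^3$ on $[k,k+1]$.
\end{proof}

We now sum this inequality in the manner of Simon~\cite{Simon83}.

\begin{prop}\label{prop:drift}
  For each $\epsilon>0$ there is a $\delta>0$ with the following property.
  Suppose that $|p-x_0|<\delta$, $\tau_0>\delta^{-1}$,
  $d(M_{\tau_0},V)<\delta$, and $M_{\tau_0+1}$ is joined. If
  $E(\tau_0)-E(\tau)<\delta$ on an interval $[\tau_0,\tau_*)$, then
  $d(M_\tau,V)<\epsilon$ on this interval. If $\tau_*=\infty$, then in addition
  $M_\tau$ converges, $E(\tau)\to0$, and $\Sigma_\tau$ is connected and exact
  for all $\tau\ge\tau_0+1$.
\end{prop}
\begin{proof}
  We may assume $\epsilon<\epsilon_0$. Put $e_k=E(\tau_0+k)$, and suppose that
  $d(M_\tau,V)<\epsilon$ up to time $\tau_0+l$. For $1\le k<l$,
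  Proposition~\ref{prop:Loj} gives $|e|\le C(e_k-e_{k+1})^{2/3}$ for all
  $e\in[e_{k+1},e_k]$. Therefore
  \[ \sum_{k=1}^{l-1}(e_k-e_{k+1})^{1/2}\le
     C\int_{e_l}^{e_1}|e|^{-3/4}\,de\le C\delta^{1/4}. \]
  By \eqref{eq:speed}, $d(M_\tau,V)\le C\delta^{1/4}$ for $\tau<\tau_*$ up to
  time $\tau_0+l+1$. For small $\delta$ this continues the induction on $l$. If
  $\tau_*=\infty$, the remaining claims follow from the convergence of the sum
  and Proposition~\ref{prop:Loj}.
\end{proof}

\begin{cor}\label{cor:original}
  In the setting of Theorem~\ref{thm:main}, the rescaled flow at $(x_0,T)$
  converges to $V$, and $\Sigma_\tau$ is connected and exact for large $\tau$.
  The function $\theta$ has a limit at $(x_0,T)$.
\end{cor}
\begin{proof}
  Take blowups at $(x_0,T)$ converging to $V$. By White's theorem, for
  $s\in[-1,0)$ their intersections with $\overline{B_2}$ are pairs of graphs
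  outside a ball of radius $o(1)$, so the components of these intersections
  persist up to $s=0$. A component without boundary would lie in the small ball,
  and would vanish before $s=0$. If there were two components, they would
  converge to $P_1$ and $P_2$ separately, and White's theorem applied to each
  would show that $(x_0,T)$ is not singular. So there is only one.

  By rationality, and since $E$ is decreasing and bounded below,
  Proposition~\ref{prop:drift} applies with $\tau_*=\infty$ and any $\epsilon$.
  This gives the first two claims. On the $j$th sheet $\theta$ converges modulo
  $\pi$ to the angle of $P_j$, and hence converges, by continuity in $\tau$. The
  two limits agree because $E\to0$. Lemma~\ref{lem:heat}, applied to
  $\pm\theta$, gives the last claim.
\end{proof}

From now on we normalize this limit to be $0$, as in Section~\ref{sec:necks}.

\begin{prop}\label{prop:neck}
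  Let $L^n_t$, $0\le t<t_n$, be flows whose blowups at $(q_n,0)$ with scales
  $\sqrt{t_n}$ converge to $V$, with $\theta\to0$ locally uniformly. Suppose
  that $L^n_{t_n/2}$ is connected and exact in the closed ball
  $B^n=\overline{B_{\sqrt{t_n}}(q_n)}$.
  \begin{itemize}
  \item[(a)] Suppose that $p_n\in B^n$ and $0\le\sigma_n\le\sqrt{t_n}$ satisfy
    $\liminf\Theta(p_n,t_n;\sigma_n)\ge2$. Then for any $\epsilon>0$ and large
    $n$, Proposition~\ref{prop:drift} applies to the rescaled flow centered at
    $(p_n,t_n)$, with $e^{-\tau_0}=t_n$ and $e^{-\tau_*}=\sigma_n^2$.
  \item[(b)] If the flows are smooth at time $t_n$, then a subsequence of the
    $L^n_{t_n}$ forms a neck below scale $\sqrt{t_n}$, with centers
    $q_n+o(\sqrt{t_n})$.
  \end{itemize}
\end{prop}
\begin{proof}
  (a) By monotonicity $\Theta(p_n,t_n;\sqrt{t_n})\ge2-o(1)$. The Gaussian ratios
  of $V$ are less than $2$ at centers other than the origin, so
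  $|p_n-q_n|\ll\sqrt{t_n}$. Thus $d(M_{\tau_0},V)\to0$ and $E(\tau_0)\to0$,
  while $E\ge-o(1)$ on $[\tau_0,\tau_*)$. White's theorem shows that the flow
  stays graphical on annuli of size $\sqrt{t_n}$, so $M_{\tau_0+1}$ is joined.

  (b) Let $s_n$ be the infimum of the $s>0$ for which
  $\Theta(p,t_n;s)\ge3/2$ at some $p\in B^n$. Then $s_n\ll\sqrt{t_n}$. If
  $s_n=0$ along a subsequence, then $L^n_{t_n}$ has a multiple point in $B^n$.
  By (a) with $\sigma_n=0$, the surfaces $\Sigma_\tau$ centered there are
  connected for all large $\tau$, which is impossible for a smooth immersed
  flow. So $s_n>0$, and it is attained at some $p_n$. By White's theorem
  $|p_n-q_n|\ll\sqrt{t_n}$.

  By Lemma~\ref{lem:static}, the blowups at $(p_n,t_n)$ with scales $s_n$
  converge to an algebraic curve $Z$. The maximum of its Gaussian ratios at
  scale $1$ is $3/2$, attained at the origin. Its degree is at most $2$ by
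  monotonicity, and hence equals $2$. It follows that (a) applies to every
  sequence with $s_n\ll\sigma_n\le\sqrt{t_n}$. By Lemma~\ref{lem:static} and
  White's theorem,
  \[ \sigma_n^{-1}(L^n_{t_n}-p_n)\to V, \]
  smoothly away from the origin. Letting $\sigma_n/s_n\to\infty$ slowly, we see
  that $V$ is the asymptotic cone of $Z$. So $Z=\{(z-z_0)(w-w_0)=c\}$. Here
  $c\ne0$, since otherwise $Z$ would have a Gaussian ratio equal to $2$. The
  convergence to $Z$ is therefore smooth. Exactness in $B^n$ persists up to time
  $t_n$, so $c$ is real, and $Z$ is a translate of $|c|^{1/2}N_\pm$.
\end{proof}

\section{Formation of singularities}\label{sec:sing}
We first show that a jump between the two sheets persists to smaller scales.
Suppose that the part of $Q_\rho$ outside $B_{\rho/2}(p_n)$ consists of two
sheets $S_1,S_2$, close to $P_1,P_2$. For a function $f$ define
\[ \gap_\rho f=\inf_{S_2}f-\sup_{S_1}f,\qquad\osc_\rho f=\osc_{Q_\rho}f. \]

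\begin{lemma}\label{lem:gap}
  Let $0\le a_n\ll r_n$, and suppose that the blowups at $(p_n,t_n)$ converge to
  $V$ for all scales $a_n\ll\rho_n\le r_n$. Let $f_n$ be uniformly bounded on
  $Q_{r_n}$, with $r_n^2(\partial_t-\Delta)f_n\to0$ uniformly. Suppose that at
  scale $r_n$ the $f_n$ converge to constants $c_1<c_2$ on $P_1,P_2$. Then there
  is a $C_0$ such that for large $n$ and $C_0a_n<\rho\le\rho'\le r_n/C_0$,
  \[ \gap_\rho f_n\ge\tfrac13\osc_\rho f_n>0,\qquad
     \osc_{\rho'}f_n\le C_0(\rho'/\rho)^{1/2}\osc_\rho f_n. \]
\end{lemma}
\begin{proof}
  Let $\eta=1/100$. Choose $\Lambda\ge9$ so that a solution of the heat equation
  on a plane, with oscillation at most $1$ on $Q_1$, has oscillation at most
  $\eta/2$ on $Q_{1/\Lambda}$. Put $\rho_k=\Lambda^{-k}r_n/2$ and
  $O_k=\osc_{\rho_k}f_n$. By Lemma~\ref{lem:heat}, $O_0\to c_2-c_1$.

  We claim that there is a $C_1$ such that for large $n$, whenever
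  $\rho_k>C_1a_n$ and $O_k\ge3^{-k}O_0$, there are numbers $c_{1,k},c_{2,k}$
  with
  \begin{equation}\label{eq:step}
    \begin{gathered}
    |f_n-c_{j,k}|\le\eta O_k\ \text{ on the $j$th sheet of }
       Q_{\rho_{k+1}}\cap\{|x-p_n|\ge\rho_{k+3}\},\\
    O_{k+1}\le|c_{2,k}-c_{1,k}|+2\eta O_k.
    \end{gathered}
  \end{equation}
  If not, blow up a sequence of counterexamples at the scales $\rho_k\gg a_n$,
  subtract a constant from $f_n$ and divide by $O_k$. The lower bound on $O_k$
  ensures that Lemma~\ref{lem:heat} applies. Its conclusion and the choice of
  $\Lambda$ give \eqref{eq:step}, a contradiction.

  Let $g_k=c_{2,k}-c_{1,k}$. For large $n$ we have $g_0\ge O_0/2$. Suppose that
  $g_k\ge O_k/2$. Then
  \[ O_{k+1}\ge g_k-2\eta O_k\ge O_k/3, \]
  so \eqref{eq:step} also holds for $k+1$, as long as $\rho_{k+1}>C_1a_n$. The
  regions in \eqref{eq:step} for $k$ and $k+1$ overlap, and hence
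  \[ g_{k+1}\ge g_k-4\eta O_k\ge O_{k+1}-6\eta O_k\ge O_{k+1}/2. \]
  By induction these inequalities hold throughout the range. For
  $\rho\in[\rho_{k+2},\rho_{k+1}]$ we get
  $\gap_\rho f_n\ge g_k-2\eta O_k\ge O_k/3$, which gives the first assertion.
  The second follows from $O_k\le3O_{k+1}$ and $\Lambda\ge9$.
\end{proof}

We now consider initial conditions $L^n$ that form a positive neck below scale
$r_n$, with centers $q_n$ and sizes $a_n$. We assume that for some
$\kappa_n\to0$ with $r_n\le\kappa_n^4$, and with $R_n=\kappa_n^{-2}$, the
following hold.
\begin{itemize}
\item[(i)] Outside $B_{r_n}(q_n)$ we have $r_n|A|\to0$ uniformly.
\item[(ii)] In $B_{R_nr_n}(q_n)$ the surface $L^n$ is exact,
  $|\theta|\le C\kappa_n$, and $|\beta_{q_n}|\le\kappa_n^2r_n^2$.
\item[(iii)] There is a $c>0$ such that at every scale $a_n\ll\rho_n\le r_n$ the
  functions $\theta/\kappa_n$ converge, locally uniformly away from the origin,
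  to $0$ on $P_1$ and to $c$ on $P_2$.
\end{itemize}
Let $L^n_t$ be the flow starting from $L^n$, and $T_n\le\infty$ its first
singular time.

\begin{prop}\label{prop:pinch}
  For large $n$ we have $T_n\le r_n^2$, and all singular points at time $T_n$
  lie in $\overline{B_{r_n}(q_n)}$. For any times $t_n<T_n$, a subsequence of
  the $L^n_{t_n}$ forms a positive neck below scale $r_n$, with centers
  $q_n+o(r_n)$.
\end{prop}
\begin{proof}
  We only consider times $t<T_n$ with $t\le r_n^2$. We use the barrier
  $h=|x-q_n|^2+5t$, which satisfies $(\partial_t-\Delta)h\ge1/2$ near $q_n$.

  \emph{Step 1: the angle.} The maximum principle in $B_{R_nr_n}(q_n)$ gives
  \[ |\theta|\le C\kappa_n+K\kappa_n^4r_n^{-2}h. \]
  By Lemma~\ref{lem:static}, blowups at $(q_n,0)$ with scales
  $a_n\le\rho_n=O(r_n)$ have static limits, determined by the initial surfaces.
  Each limit is $V$ or a dilate of $N_+$, and White's theorem applies up to
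  $t=0$. If $a_n\ll\rho_n\le r_n$, then by Lemma~\ref{lem:heat} the functions
  $\theta/\kappa_n$ converge to bounded solutions of the heat equation on
  $P_1,P_2$. By (iii) their initial values are constant, so at all times
  \begin{equation}\label{eq:angle}
    \theta/\kappa_n\to0\ \text{ on }P_1,\qquad
    \theta/\kappa_n\to c\ \text{ on }P_2.
  \end{equation}

  \emph{Step 2: the exterior and the potential.} By Step 1, $r_n|A|\to0$ on
  $\partial B_{r_n}(q_n)$. We have $(\partial_t-\Delta)|A|^2\le C(1+|A|^4)$, so
  (i) and the maximum principle show that $r_n|A|\to0$ everywhere outside this
  ball. Thus no singularity forms there, and points move by only $o(r_n)$ while
  they are there.

  Let $\Gamma_n$ be the part of $L^n$ in $B_{R_nr_n}(q_n)$, transported by the
  flow. It stays within $B_{2R_nr_n}(q_n)$ and contains
  $L^n_t\cap B_{2r_n}(q_n)$. By (ii), $u=\beta_{q_n}+2t\theta$ is well defined
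  on $\Gamma_n$, and $|u|\le\kappa_n^2r_n^2$ at $t=0$. By \eqref{eq:beta},
  $|(\partial_t-\Delta)u|\le CR_nr_n\le C\kappa_n^2$. On $\partial\Gamma_n$ we
  have $\partial_t\beta_{q_n}=\lambda_{q_n}(H)-2\theta=O(R_n)$, so
  $|u|\le CR_nr_n^2\le C\kappa_n^2h$ there. The maximum principle gives
  $|u|\le\kappa_n^2r_n^2+C\kappa_n^2h$, and therefore
  \begin{equation}\label{eq:u}
    |\beta_{q_n}+2t\theta|\le C\kappa_n^2r_n^2\quad\text{in }B_{2r_n}(q_n).
  \end{equation}

  \emph{Step 3: the neck stays positive.} Take any times $t_n$. If
  $t_n=O(a_n^2)$, then the $L^n_{t_n}$ form a neck below scale $r_n$ by Step 1.
  If $t_n\gg a_n^2$, then Proposition~\ref{prop:neck} applies, since
  connectedness and exactness in $B^n$ are inherited from $t=0$. Part (b) deals
  with the scales below $\sqrt{t_n}$ and Step 1 with those above, so again we
  have a neck below scale $r_n$.

  Hence, given $\epsilon>0$ and for large $n$, every $L^n_t\cap B_{r_n}(q_n)$ is
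  a graph of scale invariant $C^2$ norm less than $\epsilon$ over some
  $q+aN_\pm$, with $a+|q-q_n|<\epsilon r_n$. For each sign this is an open
  condition on $t$. For small $\epsilon$ the two conditions exclude each other.
  Indeed, the maximum of the curvature determines $a$ up to a bounded factor and
  $q$ up to $O(a)$, and $N_-$ is not a translate of a dilate of $N_+$. The sign
  is $+$ at $t=0$, and so it is always $+$.

  \emph{Step 4: the neck cannot survive.} Suppose that $T_n>r_n^2$ along a
  subsequence. At time $t_n=r_n^2$ we have a positive neck, say with centers
  $p_n$ and sizes $a_n'$. By Lemma~\ref{lem:static} the blowups at $(p_n,t_n)$
  converge to $V$ at all scales $a_n'\ll\rho_n\le r_n$. Consider
  \[ f_n=-\frac{\beta_{q_n}+2(t-r_n^2)\theta}{\kappa_nr_n^2}. \]
  By \eqref{eq:u} and Step 1, these functions are uniformly bounded on
  $Q_{r_n}$, and converge to $0$ on $P_1$ and to $2c$ on $P_2$. By
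  \eqref{eq:beta}, $r_n^2|(\partial_t-\Delta)f_n|\le Cr_n/\kappa_n\to0$. So
  Lemma~\ref{lem:gap} applies with $\rho=Ra_n'$ for a large fixed $R$.

  At time $t_n$, the function $f_n$ is a negative multiple of $\beta_{q_n}$,
  which differs from $\beta_{p_n}$ by an affine function with gradient of size
  $|p_n-q_n|$. Subtract a constant from $\beta_{q_n}$, divide by
  $a_n'^2+a_n'|p_n-q_n|$, and blow up at scale $a_n'$. By \eqref{eq:N} we obtain
  in the limit a nonconstant function
  \[ F=\mu\log|w/z|+\ell\quad\text{on }N_+, \]
  where $\mu\ge0$ and $\ell$ is linear. By Lemma~\ref{lem:gap}, in the annulus
  $B_R\setminus B_{R/2}$ every value of $F$ on the $P_2$ end is strictly less
  than every value on the $P_1$ end. The map $x\mapsto-x$ preserves each end, so
  the same is true of $\frac12(F(x)+F(-x))=\mu\log|w/z|$. But this function is
  nonnegative on the $P_2$ end and nonpositive on the $P_1$ end, a
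  contradiction.
\end{proof}

\section{Nondegeneracy of the singularity}\label{sec:nondeg}
We keep the setting of Proposition~\ref{prop:pinch}.

\begin{prop}\label{prop:nondeg}
  For large $n$ the flow $L^n_t$ has exactly one singular point at time $T_n$,
  and it is a nondegenerate neck pinch.
\end{prop}
\begin{proof}
  Let $x_n$ be a singular point. Blow up at $(q_n,0)$ with scales
  $a_n+|x_n-q_n|+\sqrt{T_n}$. By Step 1 of the previous proof, the convergence
  is smooth near all smooth points of the limit. So the limit is $V$, and the
  $x_n$ converge to its vertex. This means that
  \begin{equation}\label{eq:location}
    a_n+|x_n-q_n|\ll\sqrt{T_n}.
  \end{equation}
  The density at $(x_n,T_n)$ is at least $2$, so
  Proposition~\ref{prop:neck}(a) applies with $t_n=T_n$ and $\sigma_n=0$. Thus
  the rescaled flow at $(x_n,T_n)$ stays within distance $o(1)$ of $V$ for all
  time, it converges, and $E(\tau)\to0$. Its limit is a union of planes close to
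  $V$, so it is a transverse pair $P_1'\cup P_2'$ with $P_j'$ close to $P_j$.
  Their angles agree because $E(\tau)\to0$. So $x_n$ is a neck pinch. By White's
  theorem there is no other singular point in $B_{\sqrt{T_n}/2}(x_n)$, and by
  \eqref{eq:location} there is none elsewhere.

  By \eqref{eq:angle}, Lemma~\ref{lem:gap} applies to $\theta/\kappa_n$ at
  $(x_n,T_n)$, with $0$ and $\sqrt{T_n}$ in place of $a_n$ and $r_n$. Fix a
  large $n$. Since $\theta$ is bounded, there is a constant $C'$, depending on
  this flow, such that for all small $\rho$ and all $R\ge1$,
  \[ \gap_\rho\theta\ge\tfrac13\osc_\rho\theta>0,\qquad
     \osc_{R\rho}\theta\le C'R^{1/2}\osc_\rho\theta. \]
  Take any scales $\rho_k\to0$, subtract from $\theta$ one of its values in
  $Q_{\rho_k}$, and divide by $\osc_{\rho_k}\theta$. On the blowups at scales
  $\rho_k$ the resulting functions are bounded by
  $C'(1+|x|+|s|^{1/2})^{1/2}$. By Lemma~\ref{lem:heat}, applied at $x_n$, they
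  subconverge to ancient solutions of the heat equation on $P_1',P_2'$. These
  have sublinear growth, so they are constants $c_1,c_2$, and $c_2-c_1\ge1/3$.
  By the growth bound and the area bounds, the Gaussian means and $L^2$ norms
  converge as well. Each plane has mass $4\pi$ for the weight $e^{-|x|^2/4}$, so
  the normalized angles converge to $-(8\pi)^{-1/2}$ on $P_1'$ and to
  $(8\pi)^{-1/2}$ on $P_2'$.

  Finally, compose the chart with an affine symplectic map taking $x_n$ to the
  origin and $P_j'$ to $P_j$, whose linear part tends to the identity as
  $n\to\infty$. In the new charts, the time slices before $T_n$ still form
  positive necks below scale $r_n$, by Proposition~\ref{prop:pinch}. The
  required Hamiltonian isotopy to $P_1'\#P_2'$ was described after
  Definition~\ref{defn:neck}.
\end{proof}

It remains to produce initial conditions satisfying (i), (ii) and (iii).

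\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $t_n\uparrow T$ and $r_n=\frac12\sqrt{T-t_n}$. By
  Corollary~\ref{cor:original}, Proposition~\ref{prop:neck}(b) applies to the
  flow on $[t_n-r_n^2,t_n]$. So the $L_{t_n}$ form a neck below scale $r_n$,
  with centers $q_n=x_0+o(r_n)$ and sizes $a_n$. Label the planes so that it is
  positive.

  \emph{Step 1: arranging (i).} Suppose first that $x_0$ is the only singular
  point at time $T$. By Corollary~\ref{cor:original} and White's theorem, on
  $L_{t_n}$ we have $|A|=o(1/\rho_n)$ at any distance $\rho_n\ge r_n/2$ from
  $x_0$ with $\rho_n\to0$. At a fixed distance the curvature is bounded. So (i)
  holds already.

  In general we make the neck thinner. Use $q_n$ as the origin, write $a=a_n$,
  and choose $\rho\ll r_n$ with $\rho/a\to\infty$ very slowly. Near the neck,
  $L_{t_n}$ is the graph of a small exact one-form over $aN_+$. Cutting off its
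  primitive, we arrange that the surface equals $aN_+$ where
  $|z|,|w|\le3\rho$. For $0<b\le a$, the two ends of $bN_+$ are the graphs
  $\zeta=\nabla f_b(\xi)$ and $\xi=\nabla f_b(\zeta)$, where
  \[ f_b(\xi)=b^2\big(\tfrac12+\log(|\xi|/b)\big). \]
  The constant is chosen so that the primitive $b^2\log|w/z|$ equals
  $\xi\cdot\zeta-2f_b$ on the first end and $2f_b-\xi\cdot\zeta$ on the second.
  Replace $aN_+$ by $bN_+$ where $|z|,|w|\le\rho$, and on each end interpolate
  between $f_b$ and $f_a$ with a fixed cutoff between the radii $\rho$ and
  $2\rho$. The resulting Lagrangians are embedded and exact near the neck.
  Beyond radius $2\rho$ neither they nor their primitives depend on $b$. So they
  differ by a Hamiltonian isotopy supported in a ball of radius $C\rho$.

  The interpolated potentials have Hessian
  $O\big((a/\rho)^2\log(\rho/a)\big)=o(1)$, uniformly in $b$. So the angle
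  remains $o(1)$ in this ball, and the area ratios remain bounded. For $b\ll r$,
  the curvature outside $B_r$ is at most $C_n+Cb^2/r^3$, where $C_n$ does not
  depend on $b$ or $r$. Now replace $r_n$ by a scale much smaller than $a$ and
  $1/C_n$, and choose $b\ll r_n$. We obtain a positive neck below the new scale
  $r_n$, satisfying (i). This defines $\Psi$, and we write
  $\tilde L^n=\Psi(L_{t_n})$.

  \emph{Step 2: arranging (ii) and (iii).} Let $\Phi_\kappa$ be the Hamiltonian
  flow of a suitable multiple of $|w|^2$, cut off inside $U$, so that near $x_0$
  \[ \Phi_\kappa(z,w)=(z-\kappa\bar w,\,w). \]
  Being linear and symplectic there, it carries $\lambda_q$ to
  $\lambda_{\Phi_\kappa(q)}$. It changes the angle of a Lagrangian plane $P$ at
  a point $x$ by $\kappa\,c(P)+O(\kappa^2+|x-x_0|)$, for a smooth function $c$.
  It fixes $P_1$, so $c(P_1)=0$. On $\Phi_\kappa(P_2)$ we have
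  $\mathrm{Im}\,\Omega=-\mathrm{Im}(dz\wedge dw)=i\kappa\,dw\wedge d\bar w$,
  which is positive, so $c(P_2)>0$.

  For each fixed $\kappa>0$ and large $n$ we have $r_n+|q_n-x_0|\le\kappa^4$,
  and in $B_{2r_n/\kappa^2}(q_n)$ the surface $\tilde L^n$ is an exact annulus
  with
  \[ |\theta|\le\kappa^2,\qquad|\beta_{q_n}|\le\tfrac12\kappa^2r_n^2. \]
  So we can choose $\kappa_n\to0$ slowly enough that these statements hold with
  $\kappa=\kappa_n$. Then the Lagrangians $L^n=\Phi_{\kappa_n}(\tilde L^n)$ form
  a positive neck below scale $r_n$, with centers $\Phi_{\kappa_n}(q_n)$, and
  they satisfy (i), (ii) and (iii).

  \emph{Step 3: stability.} We claim that for large $n$ the conclusion of the
  theorem holds with $T'=t_n$ and $L'=L^n$. Otherwise, for infinitely many $n$
  it fails for Lagrangians that are arbitrarily $C^\infty$-close to $L^n$ and
  exact on its neck. Choose these so close to $L^n$ that they too form a
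  positive neck satisfying (i), (ii) and (iii). By
  Propositions~\ref{prop:pinch} and \ref{prop:nondeg}, for large $n$ their flows
  first become singular at a time $T_0\le t_n+r_n^2<T$, at a single point, which
  is a nondegenerate neck pinch. This contradiction completes the proof.
\end{proof}

\end{document}
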